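# UNITARITY OF THE $q$-CONFORMAL ALGEBRA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for $0<q<1$, every irreducible unitary positive energy representation of the conformal group deforms to a Hilbert space representation of the $q$-conformal algebra with Hermitian momenta. This includes massless particles of every helicity. We also show that these representations have unitary tensor products, although the coproduct is not a $*$-map: the braided plane wave is positive definite on an explicit space of two-particle states.

## 1 Introduction

In Wigner's picture a particle is a unitary representation, and two particles are described by the tensor product, with their momenta added. On $q$-Minkowski space the second half of this picture breaks down. For real $q$ the coproduct of the $q$-Poincaré algebra does not respect conjugation [2, 3], so the sum of two Hermitian momenta is not Hermitian.

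Majid [1] found that inside the $q$-conformal algebra the failure is conjugation by one element, the braided plane wave $\exp(c|p)$, where $c$ denotes the special conformal generators. He proposed to base a theory of massless spinning particles on this algebra. Such a theory needs Hilbert space representations of the whole algebra, and it needs the plane wave to be positive. The second point is a real obstacle. Already for $sl_2$ the plane wave is $1/(p\otimes c;q^2)_\infty$, which has poles on the spectrum.

We settle both points here. To each lowest weight module $M$ we attach a module $\mathcal S(M)$ of wave functions in momentum space, namely polynomials times $q$-Gaussians. Theorem 4.2 says that $\mathcal S(M)$ is unitary, with self-adjoint $p$ and $c$ and positive energy, whenever the weight of $M$ obeys the classical unitarity bounds. Theorem 5.4 says that $\mathcal S(M\otimes M')$ lies in $\mathcal S(M)\otimes\mathcal S(M')$ and that its inner product is the convergent sum

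$$\langle w,v\rangle=\sum_{d\ge0}\big\langle \exp(c|p)\,w_d,\ v\big\rangle_{\otimes},$$

where $w_d$ is the part of $w$ of degree $d$ in the momenta. The construction iterates, and so gives multi-particle states for the $q$-conformal and $q$-Poincaré algebras. We work with $su(n,n)$ for all $n$; spacetime is the case $n=2$.

One-particle representations of the $q$-Poincaré algebra were found in [4, 5, 6]. To our knowledge there has been no positive inner product on their tensor products for which the total momentum is Hermitian. Other work avoids the problem by changing the real structure. One can use the Hopf $*$-algebra $U_q(u(n,n))$, whose $*$ exchanges $p$ with $c$ [7, 8, 9], or one can take $|q|=1$ [10, 11]. Our main tool is a braided Cayley transform, which carries positivity from the first of these settings to Majid's.

Several ingredients have precedents. The classical momentum space models are in [12, 13], and the case $n=1$ of Theorem 4.2 amounts to the $q$-Hankel theory of [14]. Integration against a braided Gaussian comes from [15], and quantum Cayley transforms for $sl_2$ appear in [16]. Equation (11) below is the defining relation of the quantum matrix ball [17]. Proposition 5.3 is a matrix form of the pentagon identity [18], and (A3) is the known bubble slide for affine Hecke algebras [19].

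Throughout, $0<q<1$ and $h=q-q^{-1}<0$. We omit identity tensor factors when no confusion can arise. Inner products are antilinear in the first argument.

## 2 Spinorial $q$-conformal algebra

In this section we fix the algebra by describing its modules. Let $\mathcal K$ be the category of direct sums of finite-dimensional unitary modules of the rotation algebra $U_q(u(n))$. Highest weights may have real entries, and a finite-dimensional module is *integral* if they are integers. The braiding obeys $\Psi_{V,W}^*=\Psi_{W,V}$.

Let $S=\mathbb C^n$ and let $\Lambda$ be its one-dimensional $n$-th exterior power. The operator $\sigma=\Psi_{S,S}$ obeys $\sigma-\sigma^{-1}=h$. It preserves weights, and its diagonal entry at $e_i\otimes e_j$ is $q$ if $i=j$, and $0$ or $h$ otherwise. For $V\in\mathcal K$ put

$$\beta=\Psi_{V,S},\qquad \beta^*=\Psi_{S,V},\qquad \bar\beta=(\beta^*)^{-1}.$$

A *half-braiding* on $V$ is a family of isomorphisms $\gamma_U:V\otimes U\to U\otimes V$ in $\mathcal K$, natural in integral $U$, with $\gamma_{U\otimes U'}=(1\otimes\gamma_{U'})(\gamma_U\otimes1)$. Write $\gamma=\gamma_S$ and $\delta=\gamma_\Lambda$. Then $\delta$ is an operator on $V$ commuting with $\gamma$. By duality, the matrix entries of every $\gamma_U^{\pm1}$ are polynomials in $\delta^{-1}$ and the entries of $\gamma$.

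A *module* of the $q$-conformal algebra is an object $V$ with a half-braiding and morphisms $p\in\mathrm{End}(V\otimes S)$, $c\in\mathrm{End}(S\otimes V)$ such that

$$p_1p_2=p_2p_1,\qquad (1\otimes p)(\gamma\otimes1)=(\gamma\otimes1)p_2,\tag{1}$$

$$c_1c_2=c_2c_1,\qquad (1\otimes\gamma)(c\otimes1)=c_2(1\otimes\gamma),\tag{2}$$

$$[1\otimes p,\ c\otimes1]=h(Y'-Y).\tag{3}$$

Here $p_1=p\otimes1$, $p_2=\sigma p_1\sigma$, $c_1=1\otimes c$, $c_2=\sigma c_1\sigma$, and

$$Y=(\gamma\otimes1)\sigma(\beta^*\otimes1),\qquad Y'=(\beta\otimes1)\sigma(\gamma^{-1}\otimes1).$$

Iterating (1) and (2) gives

$$(1\otimes p)\gamma_U=\gamma_U\,\Psi_{S,U}\,p\,\Psi_{U,S},\qquad \gamma_U(c\otimes1)=\Psi_{U,S}\,c\,\Psi_{S,U}\,\gamma_U.\tag{4}$$

In particular $p\delta=q^2\delta p$ and $\delta c=q^2c\delta$. A module is *unitary* if it has an inner product for which rotations act by a $*$-representation, $\gamma$ is unitary, and $p,c$ are symmetric.

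For $n=2$, the half-braiding is an action of the quantum Lorentz group [20] with dilatations, $p$ and $c$ are braided matrices, and (3) is the relation $[p,c]\propto l^+\varsigma^{-1}-l^-\varsigma$ of [1]. This is the algebra of [1, Section 4] in the Minkowski gauge, with its quasi-$*$ structure, up to two adjustments. First, we adjoin the centre of $U_q(u(n))$. This central charge serves to fix the relative scale of momenta in a tensor product. Second, we keep only the square $\delta^{\pm1}$ of the dilaton $\varsigma$. The dilaton itself would exchange each of our representations with a rescaled copy.

**Lemma 2.1.** *(a) If $V,V'$ are modules, with primes marking the second, then $V\otimes V'$ with the half-braiding $\Gamma=\gamma\gamma'$ is a module in two ways:*

$$\begin{aligned}\Delta p&=p'+\gamma'^{-1}p\beta',&\Delta c&=c+\gamma c'\beta^*,\\ \bar\Delta p&=p'+\beta'^*p\gamma',&\bar\Delta c&=c+\beta c'\gamma^{-1}.\end{aligned}\tag{5}$$

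*(b) The operators $\gamma$, $\tilde p=\gamma^{-1}c\bar\beta$, $\tilde c=\gamma p\beta^{-1}$ obey (1)–(3) for the reversed braiding, that is, with $\sigma,h,\beta,\beta^*$ replaced by $\sigma^{-1},-h,\bar\beta,\beta^{-1}$.*

**Proof.** For morphisms $\phi,\psi:V\otimes S\to S\otimes V$ write $\phi*\psi=(1\otimes\psi)(\phi\otimes1)$. Naturality of $\Psi$ gives $\sigma(\phi*\beta)=(\beta*\phi)\sigma$ and $\sigma(\bar\beta*\phi)=(\phi*\bar\beta)\sigma$. Put $P=\gamma p$ and $Q=-c\bar\beta$. Substituting, we find that (1)–(3) are equivalent to

$$\begin{gathered}[\sigma,P*P]=[\sigma,Q*Q]=0,\qquad\sigma(P*\gamma)\sigma=\gamma*P,\qquad\sigma(\gamma*Q)\sigma=Q*\gamma,\\ \sigma^{-1}(Q*P)-(P*Q)\sigma=h(\gamma*\gamma-\bar\beta*\beta).\end{gathered}\tag{6}$$

On the twistor space $S_1\oplus S_2$, made of two copies of $S$, let $R$ act by $\sigma$ on $S_i\otimes S_i$, by $\sigma^{-1}:S_1\otimes S_2\to S_2\otimes S_1$, and by $(\sigma,h):S_2\otimes S_1\to(S_1\otimes S_2)\oplus(S_2\otimes S_1)$. Put

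$$L^+=\begin{pmatrix}\beta&0\\P&\gamma\end{pmatrix},\qquad L^-=\begin{pmatrix}\gamma&Q\\0&\bar\beta\end{pmatrix}.$$

The blocks of $[R,L^\pm*L^\pm]=0$ and $R(L^-*L^+)=(L^+*L^-)R$ are (6), together with instances of the naturality of $\Psi$ and $\gamma$. These equations are preserved by the matrix coproduct, which gives $\Delta$. Relations (1)–(3) are stable under taking formal adjoints, which turns $\Delta$ into $\bar\Delta$.

For (b), the relations (6) are stable under reversing the braiding and exchanging $P$ with $Q$. We may also change the signs of both new generators. ∎

These are the coproduct and conjugate coproduct of [1, Section 3], with the tensor factors in the opposite order.

A *lowest weight module* is a graded module $M=\bigoplus_{d\ge0}M_d$ with $\dim M_d<\infty$ and the following properties. The operator $p$ raises degree by one and $c$ lowers it by one. On $M_d$, $\delta$ is $q^{-2d}$ times a fixed positive constant. Each $M_d$ is a sum of pieces $V_L\otimes V_R$, with $V_L$ integral, on which

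$$\gamma=(\Psi_{V_L,S}\otimes1)(1\otimes\Psi_{S,V_R}^{-1}).$$

Thus $J=\gamma\beta^*$ and $J_R=\gamma^{-1}\beta$ are the double braidings of $S$ with $V_L$ and $V_R$.

These are the usual lowest weight modules of $U_q(gl_{2n})$, written in another gauge. Indeed, put $P=\gamma p$ and $F=\gamma^{-1}c$. Then (1) and (2) say that $P,F$ are morphisms for the Levi subalgebra $U_q(gl_n)\otimes U_q(gl_n)$ and obey the quantum matrix relations, while (3) becomes

$$(P\otimes1)\sigma(F\otimes1)-(1\otimes F)\sigma(1\otimes P)=h(1\otimes J_R-J\otimes1).$$

These are the relations of the off-diagonal blocks of $L^+$ and $(L^-)^{-1}$ in the standard presentation [21]. Integrality of $V_L$ is arranged by shifting the central charge.

We call $M$ *admissible* if it is unitary for the Hopf $*$-algebra $U_q(u(n,n))$. This means that it has an inner product $(\ |\ )$ for which the Levi subalgebra acts by a $*$-representation and $P$ has adjoint $-F$. We use Jakobsen's theorem [7]: *for real $q$, an irreducible lowest weight module is admissible if and only if the classical module with the same lowest weight is unitary.*

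## 3 Gaussians and the braided Cayley transform

Let $\mathrm{tr}$ be the partial quantum trace over the last factor $S$, normalised by $\mathrm{tr}\,\sigma=1$. Then $1-h\,\mathrm{tr}\,1=q^{-2n}$. Define formal series of rotation-invariant operators by

$$z(u)=1+h\,\mathrm{tr}\frac{up}{1-up}=\exp\sum_{k\ge1}z_ku^k,\qquad g_t=\exp\sum_{k\ge1}\frac{z_k\,t^k}{(q^k-q^{-k})^2}.$$

We call $g_t$ the *Gaussian* of $p$ and put $g=g_1$.

**Proposition 3.1.** *The $z_k$ commute with the entries of $p$, and*

$$\gamma g_t=g_t\,\gamma(1-tp),\tag{7}$$

$$g_t\,(c+t\gamma\beta^*)=(c+t\beta\gamma^{-1})\,g_t.\tag{8}$$

*Moreover $D(t)=g_t/g_{q^2t}$ is a polynomial in $t$ of degree at most $n$, and $z(u)=D(q^{-2}u)/D(u)$. All of this except (8) uses only (1).*

**Proof.** Centrality, (7) and (8) are proved in the Appendix. Iterate (7) over $n$ copies of $S$ and restrict to $\Lambda$. This gives $\delta g_t=g_t\delta D(t)$, where $D(t)$ is the restriction of $\prod_{j\le n}(1-tp_j)$ and $p_{j+1}=\sigma_jp_j\sigma_j$. Since $\delta^{-1}g_t\delta=g_{q^2t}$, we get $g_t=g_{q^2t}D(t)$. Finally, $z(u)=g_{q^{-2}u}\,g_{q^2u}/g_u^2$ by definition. ∎

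For a lowest weight module $M$ the Gaussians act on $\hat M=\prod_dM_d$. Define the increasing union

$$\mathcal S(M)=\bigcup_{m\ge0}\delta^{-m}gM=\bigcup_{m\ge0}g_{q^{2m}}M\ \subset\hat M.$$

Put $B=c+\gamma\beta^*$ and $Z=\gamma(1-p)$. Proposition 3.1 gives

$$\gamma g=gZ,\qquad (1-p)\gamma^{-1}g=g\gamma^{-1},\qquad (c+\beta\gamma^{-1})g=gB.\tag{9}$$

**Proposition 3.2.** *$\mathcal S(M)$ is a submodule of $\hat M$. It is algebraically irreducible if $M$ is.*

**Proof.** It is stable under rotations, $p$, $\gamma$ and $\delta^{-1}$. Hence it is stable under all $\gamma_U^{\pm1}$, and then under $c$ by (9).

Let $N$ be a nonzero submodule. The space $\{u\in M:gu\in N\}$ is nonzero, and by (9) it is stable under rotations, $p$, $\gamma^{-1}$ and $B$. On each finite-dimensional space $M_{\le d}$ the entries of $\gamma$ are polynomials in those of $\gamma^{-1}$. So this space is a submodule of $M$. ∎

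A *Gaussian form* on $M$ is a rotation-invariant Hermitian form $(\ ,\ )$ for which $B$ is symmetric and $Z$ has adjoint $\gamma^{-1}$. By (9), these are the conditions one expects for the integral of $\bar u\,g\,u'$.

Our *Cayley transform* $X$ is the Gaussian of $\tilde p$ at $t=-1$, formed with the reversed braiding as in Lemma 2.1(b). Since $\tilde p$ lowers degree, $X$ is an invertible operator on $M$.

**Proposition 3.3.** *$M$ has a positive definite Gaussian form if and only if it is admissible. Every such form is $(u,u')=\{Xu,Xu'\}$, for an inner product $\{\ ,\ \}$ under which the Levi subalgebra acts by a $*$-representation.*

**Proof.** For the reflected module, (7) and (8) read

$$\gamma X=X\gamma(1+\tilde p),\qquad X(\tilde c-\gamma\beta^{-1})=(\tilde c-\bar\beta\gamma^{-1})X.$$

Since $X$ commutes with $\tilde p$ and with rotations, these give

$$XBX^{-1}=J,\qquad X\gamma^{-1}X^{-1}=(1+\tilde p)\gamma^{-1}=\gamma^{-1}+FJ^{-1},\qquad XZX^{-1}=J^{-1}\beta-P.\tag{10}$$

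Note that $\gamma^{-1}=\beta^*J^{-1}$. So $\{X\cdot,X\cdot\}$ is a Gaussian form exactly when $\{\ ,\ \}$ is rotation-invariant, $J$ is symmetric, and $P$ has adjoint $-FJ^{-1}$.

The entries of $J$ and of $J_R=\beta^*J^{-1}\beta$ generate the Levi action on each $M_{\le d}$. The first two conditions therefore say that this action is a $*$-representation.

Let $\theta$ be the positive ribbon element of the left Levi factor. It acts on $S$ as $q^n$. Since $J=\theta_{S\otimes V_L}(\theta_S\otimes\theta_{V_L})^{-1}$ and $F$ is a morphism, $FJ^{-1}=q^n\theta^{-1}F\theta$. Put $\{u,u'\}=q^{nd}(u|\theta u')$ on $M_d$. The third condition then says that $P$ has adjoint $-F$ for $(\ |\ )$. ∎

## 4 Unitary representations in momentum space

Let $M$ be admissible. Fix a positive definite Gaussian form, and let $\overline M$ be the Hilbert space completion.

**Lemma 4.1.** *The operator $p$ is bounded and self-adjoint on $\overline M\otimes S$, with spectrum in $\{0,q^2,q^4,\dots\}$. The function $t\mapsto g_t$ is entire with values in the bounded operators on $\overline M$, and $g\ge(q^2;q^2)_\infty^n>0$.*

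**Proof.** We have $Z^*=\gamma^{-1}$, so $p=1-Z^*Z$ and $\check p:=\gamma p\gamma^{-1}=1-ZZ^*$. By naturality of $\gamma$ and by (1),

$$(Z\otimes1)\sigma(Z^*\otimes1)=\gamma(\sigma-p_1\sigma)\gamma^{-1},\qquad(1\otimes Z^*)\sigma^{-1}(1\otimes Z)=\gamma(\sigma^{-1}-p_1\sigma)\gamma^{-1},$$

where $\gamma$ stands for $\gamma\otimes1$. Hence

$$(Z\otimes1)\sigma(Z^*\otimes1)-(1\otimes Z^*)\sigma^{-1}(1\otimes Z)=h.\tag{11}$$

Take the expectation in $e_i\otimes u\otimes e_j$. Only diagonal entries of $\sigma^{\pm1}$ contribute. Those at $e_k\otimes e_l$ with $k\ne l$ are $\le0$ for $\sigma$ and $\ge0$ for $\sigma^{-1}$. Therefore

$$\|Z_{ij}u\|^2\le q^2\|Z_{ij}^*u\|^2+(1-q^2)\|u\|^2.$$

The operator $Z_{ij}^*$ preserves the finite-dimensional space $M_{\le d}$. Its norm $m_d$ there equals the norm of the compression of $Z_{ij}$. So $m_d^2\le q^2m_d^2+1-q^2$, and $m_d\le1$. Thus $Z$ is bounded, and $p$ and $\check p$ have the same spectrum away from $1$.

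The coefficients of $D$ generate a commutative $C^*$-algebra. Let $\Sigma$ be the bounded set of $x\neq0$ for which $D(1/x)$ is not invertible. With $\mathrm{tr}'$ the left partial trace, the definition of $z$ and (A5) give

$$h\,\mathrm{tr}\,(1-up)^{-1}=\frac{D(q^{-2}u)}{D(u)}-q^{-2n},\qquad h\,\mathrm{tr}'(1-u\check p)^{-1}=1-q^{-2n}\frac{D(u)}{D(q^{-2}u)}.$$

The first identity, Stieltjes inversion and faithfulness of $\mathrm{tr}$ show that the nonzero spectrum of $p$ lies in $\Sigma$.

Now let $x\in\Sigma$, and choose a character $\varphi$ with $\varphi D(1/x)=0$. Let $r\ge1$ be least such that $x'=q^{-2r}x$ has $\varphi D(1/x')\ne0$. Under $\varphi$, the right side of the second identity has a pole at $u=1/x'$. So $x'$ is in the spectrum of $\check p$, and hence $x'\in\Sigma\cup\{1\}$. As $\Sigma$ is bounded, repeating this step must lead to $1$. Thus $\Sigma\subset\{q^2,q^4,\dots\}$.

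Finally, $g_t=\prod_{j\ge0}D(q^{2j}t)$ is entire. Each character sends $g$ to $\prod_{i\le n}(x_i;q^2)_\infty$, with $x_i\in\Sigma\cup\{0\}$. ∎

**Theorem 4.2.** *Let $M$ be admissible. Then $\mathcal S(M)$ is a unitary module. The generators $p$ and $c$, and all Hermitian linear combinations of the entries of either, are essentially self-adjoint. The momentum $p$ is positive, with spectrum in $\{0\}\cup q^{2\mathbb Z}$.*

**Proof.** We first pair $M$ with $\mathcal S(M)$. Put $\langle u,gu'\rangle=(u,u')$. By (9),

$$\langle\gamma u,\gamma gu'\rangle=(\gamma u,Zu')=\langle u,gu'\rangle.$$

Iterating over $n$ copies of $S$ gives the same identity for $\delta$. So $\langle u,\delta^{-m}v\rangle=\langle\delta^mu,v\rangle$ extends the pairing consistently to $M\times\mathcal S(M)$. For this pairing rotations act unitarily, $\gamma$ is unitary and $p$ is symmetric. So is $c$, because (9) gives

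$$\langle u,c\,gu'\rangle=(u,Bu')-\langle u,\beta\gamma^{-1}gu'\rangle=(Bu,u')-(\gamma\beta^*u,u')=\langle cu,gu'\rangle.$$

For $w,v\in\mathcal S(M)$, write $w=\sum_dw_d$ by degree and define

$$\langle w,v\rangle=\sum_d\langle w_d,v\rangle.\tag{12}$$

After applying a power of $\delta$ to both vectors we may take $w=gu$ and $v=gu'$. By Lemma 4.1 the series converges absolutely to $(gu,u')$, which is Hermitian and positive definite. Invariance passes to the sum because the generators are homogeneous. So $\mathcal S(M)$ is unitary.

The operator $g$ is bounded, invertible and commutes with $p$. Hence $p$ is bounded on the closure of $gM\otimes S$, with the spectrum found in Lemma 4.1. On $\delta^{-m}gM$ the spectrum is multiplied by $q^{-2m}$.

For $c$, let $N=gM_{\le d}$, a finite-dimensional rotation-invariant space. Say that a vector has *size* at most $r$ if it is a finite sum of terms $(1\otimes\xi^*)\gamma_U^{-1}w$, where $U$ is a tensor power of $S$, $\xi\in U$, $w\in U\otimes N$, and $\sum\|\xi\|\|w\|\le r$. Such a vector has norm at most $r$.

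By (4), moving $c$ through $\gamma_U^{-1}$ costs two braidings. Each has norm at most $q^{1-n}$, since the eigenvalues of $\Psi_{U,S}\Psi_{S,U}$ are $q^{2k}$ with $k\ge1-n$. By (9), each entry of $c$ acts on $N$ as an operator on $N$, plus entries of $\gamma^{-1}$ composed with operators on $N$. So an entry of $c$ multiplies size by at most a constant independent of $U$.

Thus, for each $v\in\mathcal S(M)$, the monomials of degree $k$ in the entries of $c$ send $v$ to vectors of norm $O(C^k)$, with $C$ depending on $v$. The same holds for $p$. Nelson's theorem [22] now gives essential self-adjointness. ∎

**Example 4.3.** *For $n=2$, let the lowest component $V_L\otimes V_R$ have spins $(j_1,j_2)$ and let $\delta=q^{-2\kappa}$ on it, so that $\kappa$ is the scaling dimension. We obtain a nontrivial irreducible unitary module for each weight in Mack's list [13]:*

$$\kappa\ge j_1+j_2+2\quad(j_1j_2\ne0),\qquad\qquad\kappa\ge j_1+j_2+1\quad(j_1j_2=0).$$

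*The modules with $j_1j_2=0$ and $\kappa=j_1+j_2+1$ are massless particles of helicity $j_1-j_2$.*

**Proof.** Apply Jakobsen's theorem, Proposition 3.2 and Theorem 4.2. In the last case $M$ is a ladder module, in which $M_d$ has the single pair of spins $(j_1+\frac d2,\,j_2+\frac d2)$ [7, 10]. The mass squared is the coefficient of $t^2$ in $D(t)$. By (7) it commutes with $\gamma$ up to a scalar, so it preserves spins. It also raises degree by two, and therefore vanishes. ∎

For orientation, take $n=1$ and lowest weight $k>0$. Then $M=\mathbb C[x]$, $p=x$, $\gamma f(x)=q^{-k}f(q^{-2}x)$, $g=(x;q^2)_\infty$, and

$$cf=x^{-1}\big((q^2+q^{2k})f(x)-q^2f(q^{-2}x)-q^{2k}f(q^2x)\big).$$

The norm (12) is proportional to $\sum_{j\in\mathbb Z}q^{2jk}|f(q^{2j})|^2$. The $q$-Hankel transform [14] diagonalises $c$, with eigenvalues $q^{2\mathbb Z}$. So $p\otimes c$ does meet the poles of the plane wave, and two-particle states must be confined to a subspace of the tensor product.

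## 5 Tensor products and the plane wave

Let $M$ and $M'$ be admissible, with fixed positive definite Gaussian forms. They are direct sums of irreducible modules, and the constructions below are additive, so we may assume that $M$ is irreducible. The *height* of an operator on $M\otimes M'$, or on its completion, is the amount by which it raises the degree in $M$.

**Lemma 5.1.** *Suppose all components of an operator $A$ have height at least $1$, and $A$ intertwines two matrices of the form $c+(\text{height }0)$. Then $A=0$.*

**Proof.** The component $A_j$ of least height commutes with the entries of $c$. By induction on the degree of $u$, the vector $A_j(u\otimes u')$ is killed by them. Since $M$ is irreducible, their joint kernel is the lowest component of $M$. As $j\ge1$, we get $A_j(u\otimes u')=0$. ∎

Write $\bar\Delta p=p'+\hat p$ and $\bar\Delta c=c+\hat c$, so that $\hat p=\beta'^*p\gamma'$ and $\hat c=\beta c'\gamma^{-1}$. The pair $(\Gamma,\hat p)$ obeys (1), as one sees by setting $p'=0$. Let $G$ be the Gaussian of $\hat p$ at $t=1$. On each piece $V_L\otimes V_R$ of $M'$, let

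$$T=\gamma_{V_L}:\ M\otimes V_L\otimes V_R\to V_L\otimes M\otimes V_R.$$

**Lemma 5.2.** *We have*

*(a) $G=T^{-1}gT$;*

*(b) $G(c+\gamma J'\beta^*)=(c+\beta J'\gamma^{-1})G$;*

*(c) $G\hat c=\hat cG$;*

*(d) $G\Gamma^{-1}G^{-1}=(1-\hat p)\Gamma^{-1}$ and $G\tilde p'G^{-1}=\tilde p'(1-\hat p)^{-1}$.*

**Proof.** (a) The operator $\hat p$ is $\Psi_{S,V_L}\,p\,\Psi_{V_L,S}$ conjugated by $\Psi_{S,V_R}$. This conjugation does not affect partial traces. Now use (4).

(b) By (4) and naturality, conjugation by $T$ turns $c$, $\gamma J'\beta^*$ and $\beta J'\gamma^{-1}$ into $\Psi_{V_L,S}\,A\,\Psi_{S,V_L}$ with $A=c$, $\gamma\beta^*$ and $\beta\gamma^{-1}$ respectively. So (b) follows from (a) and (8).

(c) Work on $S\otimes M\otimes M'\otimes S$. Using in turn (1), naturality, (2) for $M'$, and naturality again,

$$\begin{aligned}\hat c\,\hat p&=\beta c'\beta'^*\sigma p\sigma\gamma^{-1}\gamma'=\beta\beta'^*\sigma p\,c'\sigma\gamma'\gamma^{-1}\\&=\beta\beta'^*\sigma p\sigma^{-1}\gamma'c'\gamma^{-1}=\hat p\,\hat c.\end{aligned}$$

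So the entries of $\hat c$ commute with those of $\hat p$, and hence with $G$.

(d) The first identity is (7) for $(\Gamma,\hat p)$. For the second, Lemma 2.1(b) gives $\gamma'\sigma^{-1}\tilde p'=(1\otimes\tilde p')\gamma'\sigma$. On $M\otimes M'\otimes S\otimes S$ it follows that

$$\sigma\hat p\sigma^{-1}\,\tilde p'=\sigma\beta'^*(1\otimes\tilde p')\,p\gamma'\sigma=\tilde p'\,\sigma\hat p\sigma.$$

Take powers and trace out the last factor. For each polynomial $w$ in the traces of powers of $\hat p$ we get $w\tilde p'=\tilde p'\,\Gamma^{-1}w\Gamma$. For $w=G$, (7) gives $\Gamma^{-1}G\Gamma=G(1-\hat p)^{-1}$. ∎

**Proposition 5.3.** *The operator*

$$E=G^{-1}X'^{-1}G\,X'$$

*preserves total degree on $M\otimes M'$, commutes with rotations and with $\Gamma$, and obeys*

$$E\,\Delta p=\bar\Delta p\,E,\qquad E\,\Delta c=\bar\Delta c\,E.$$

*It is the only such operator of the form $1+(\text{height}\ge1)$. Moreover, the Gaussian of $\bar\Delta p$ is $g'G$.*

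**Proof.** The height $0$ part of $G$ is $1$, and hence so is that of $E$. Conjugate $\Gamma^{-1}$ by $GX'$. By (10) and Lemma 5.2(d) the result is

$$\big(1+\tilde p'(1-\hat p)^{-1}\big)(1-\hat p)\Gamma^{-1}=(1+\tilde p'-\hat p)\Gamma^{-1}.$$

Conjugation by $X'G$ gives the same, because $\hat p\,\Gamma^{-1}=\beta'^*p\gamma^{-1}$ commutes with $X'$. So $E$ commutes with $\Gamma$. It therefore commutes with $\delta\delta'$ and preserves total degree.

Conjugate Lemma 5.2(b) by $X'$, using $X'^{-1}J'X'=B'=c'+J'$. We find that $X'^{-1}GX'$ intertwines $c+\gamma B'\beta^*$ with $c+\beta B'\gamma^{-1}$. By Lemma 5.2(b) and (c),

$$G^{-1}(c+\beta B'\gamma^{-1})G=\bar\Delta c+\gamma J'\beta^*.\tag{13}$$

Hence $E(\Delta c+\gamma J'\beta^*)=(\bar\Delta c+\gamma J'\beta^*)E$. The term $\gamma J'\beta^*=\Gamma(\beta\beta')^*$ commutes with $E$, so $E\,\Delta c=\bar\Delta c\,E$.

By (3), the entries of $E\,\Delta p-\bar\Delta p\,E$ also intertwine $\Delta c$ with $\bar\Delta c$. Their height $0$ part is $p'-p'=0$, so they vanish by Lemma 5.1. The same lemma gives uniqueness.

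Finally, (13) and (8) for $M'$ give

$$g'G\,\big(\bar\Delta c+\Gamma(\beta\beta')^*\big)=\big(\bar\Delta c+\beta\beta'\Gamma^{-1}\big)\,g'G.$$

The Gaussian of $\bar\Delta p$ obeys the same equation, by (8). Both have height $0$ part $g'$, so they agree by Lemma 5.1. ∎

By [1, Proposition 3.1], the inverse plane wave has the properties that characterise $E$. Thus $E^{-1}=\exp(c|p)$. For $n=1$, the formula for $E$ is the pentagon identity and $E=(p\otimes c';q^2)_\infty$.

We now give $M\otimes M'$ the coproduct $\bar\Delta$. Write $\langle\ ,\ \rangle_\otimes$ for the tensor product of the one-particle pairings.

**Theorem 5.4.** *Let $M,M'$ be admissible. Then $M\otimes M'$ is admissible, and $\mathcal S(M\otimes M')$ is a submodule of $\mathcal S(M)\otimes\mathcal S(M')$. On this submodule the series*

$$\langle w,v\rangle=\sum_d\langle E^{-1}w_d,\ v\rangle_\otimes\tag{14}$$

*converges absolutely and defines a positive definite inner product, for which the module is unitary. The total momentum $\bar\Delta p$ is essentially self-adjoint and positive, with spectrum in $\{0\}\cup q^{2\mathbb Z}$. For three factors, the inner product does not depend on the bracketing.*

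**Proof.** By Proposition 5.3 and Lemma 5.2(a), the Gaussian of $M\otimes M'$ is $g'T^{-1}gT$. The entries of $T^{-1}$ preserve $\mathcal S(M)$. So this Gaussian maps $M\otimes M'$ into $\mathcal S(M)\otimes\mathcal S(M')$. The latter is stable under $(\delta\delta')^{-1}$, which proves the inclusion.

Under $\langle\ ,\ \rangle_\otimes$, the adjoints of $\Delta p$ and $\Delta c$ are $\bar\Delta p$ and $\bar\Delta c$. By Proposition 5.3, the pairing

$$[w,v]=\langle E^{-1}w,v\rangle_\otimes,\qquad w\in M\otimes M',\quad v\in\mathcal S(M\otimes M'),$$

is therefore invariant for $\bar\Delta$. By (9), the form $(w_1,w_2)=[w_1,g'Gw_2]$ makes $B$ symmetric and gives $Z$ the adjoint $\Gamma^{-1}$. It remains to see that it is Hermitian and positive.

Let $\langle\ ,\ \rangle_0$ be the tensor product of the pairing on $M\times\mathcal S(M)$ with the inner product $\{\ ,\ \}'$ of Proposition 3.3. For the latter, the pieces $V_L\otimes V_R$ of $M'$ can be chosen orthogonal, with product inner products. So $T$ is unitary. Put $y_i=X'E^{-1}w_i\in M\otimes M'$. The definition of $E$ says that $X'G=GX'E^{-1}$. Hence

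$$(w_1,w_2)=\langle X'E^{-1}w_1,\,X'Gw_2\rangle_0=\langle y_1,\,T^{-1}gTy_2\rangle_0=\langle Ty_1,\,g\,Ty_2\rangle_0.$$

The last expression is the inner product of $Ty_1$ and $Ty_2$ in $\bigoplus V_L\otimes M\otimes V_R$, where $M$ carries its Gaussian form. Since $TX'E^{-1}$ is bijective, $(\ ,\ )$ is a positive definite Gaussian form.

Thus $M\otimes M'$ is admissible by Proposition 3.3, and Theorem 4.2 applies to it. The pairing built in the proof of that theorem is $[\ ,\ ]$, since both are invariant under $\delta\delta'$ and they agree when $v\in g'G(M\otimes M')$. So (12) becomes (14), and the remaining two-particle assertions follow.

For three factors, the two bracketings give (14) with $E$ replaced by $E_{12,3}E_{12}$ or by $E_{1,23}E_{23}$. Both operators intertwine the iterated coproducts $\Delta$ and $\bar\Delta$. By the formula for $E$, both have height $0$ part $E_{23}$. They agree by Lemma 5.1. ∎

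Positive energy representations of the $q$-conformal algebra are therefore closed under an associative unitary tensor product. Forgetting $c$ gives multi-particle states for the $q$-Poincaré algebra, although their inner product still involves $c$.

Two questions remain open. Proposition 3.3 shows that the classical bounds are exactly the condition for a positive Gaussian form, but we have not proved that every irreducible Hilbert space representation with $p\ge0$ is a rescaled $\mathcal S(M)$. We have also not constructed local fields on these spaces of states.

## Appendix A. Trace identities

Here we complete the proof of Proposition 3.1 and derive the resolvent formula used in Lemma 4.1. We use $\mathrm{tr}\,\sigma=1$ and the standard identity $\mathrm{tr}(\sigma f\sigma^{-1})=(\mathrm{tr}f)\otimes1$ for $f\in\mathrm{End}(V\otimes S)$. Nothing depends on the size of $q$, so the results also hold for the reversed braiding.

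On $V\otimes S\otimes S$ put $a=(1-up_1)^{-1}$ and $b=(1-up_2)^{-1}$. They commute with each other, and $ab$ commutes with $\sigma$. From $\sigma p_1=p_2\sigma-hp_2$ we get

$$\sigma a=b\sigma-h\,a(b-1).\tag{A1}$$

For a polynomial $w$ in the $z_k$, put $\tau(w)=\gamma^{-1}(1\otimes w)\gamma$. By (1), $\tau(z)=1+h\,\mathrm{tr}(b-1)$. The trace of (A1) is then

$$\mathrm{tr}(b\sigma)=a\,\tau(z).\tag{A2}$$

Next multiply (A1) on the right by $\sigma^{-1}=\sigma-h$ and take the trace. Using (A2), we obtain

$$z=\tau(z)\big(1-h^2a(a-1)\big)=\tau(z)\,\frac{(1-q^2up)(1-q^{-2}up)}{(1-up)^2}.$$

Since $\tau(z)$ commutes with $p$, so does $z$. Taking logarithms gives

$$\tau(z_k)=z_k+(q^k-q^{-k})^2\,p^k/k.\tag{A3}$$

Hence $\tau(g_t)=g_t(1-tp)^{-1}$, which is (7).

Define $\partial w=(\tau(w)-w)/p$, computed from (A3) with $p$ and the $z_k$ treated as indeterminates. We claim that

$$[w,c]=\beta\,(\partial w)\,\gamma^{-1}-\gamma\,(\partial w)\,\beta^*.\tag{A4}$$

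We have $w\gamma=\gamma\tau(w)$, and $w$ commutes with $\beta$ and $\beta^*$. Also

$$\partial(ww')=\tau(w)\,\partial w'+(\partial w)\,w'=w\,\partial w'+(\partial w)\,\tau(w').$$

So both sides of (A4) are derivations in $w$, and it is enough to check the claim for $w=z(u)$.

Put $r=1\otimes(1-up)^{-1}$ on $S\otimes V\otimes S$. By (1) and naturality,

$$rYr=(\gamma\otimes1)\,ab\sigma\,(\beta^*\otimes1),\qquad rY'r=(\beta\otimes1)\,ab\sigma\,(\gamma^{-1}\otimes1).$$

By (3), $[r,c\otimes1]=uh\,r(Y'-Y)r$. Taking $h\,\mathrm{tr}$ and using (A2) gives (A4) with $\partial z=h^2u\,a^2\tau(z)$, which is the correct value. Since $\partial g_t=t\,\tau(g_t)$, the case $w=g_t$ of (A4) is (8).

Finally, conjugate (A1) by $\gamma\otimes1$. Then $a$ becomes $(1-u\check p)^{-1}\otimes1$, $b$ becomes $r$, and $\sigma$ becomes

$$(\gamma\otimes1)\,\sigma\,(\gamma^{-1}\otimes1)=(1\otimes\gamma^{-1})\,\sigma\,(1\otimes\gamma).$$

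The right trace of this operator is $1$, by the first expression. Its left trace $\mathrm{tr}'$, normalised by $\mathrm{tr}'\sigma=1$, is $1$ by the second. Applying both traces gives

$$\mathrm{tr}'(1-u\check p)^{-1}\cdot z(u)=\mathrm{tr}\,(1-up)^{-1},$$

that is,

$$h\,\mathrm{tr}'(1-u\check p)^{-1}=1-q^{-2n}z(u)^{-1}.\tag{A5}$$
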